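\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Hdim}{\operatorname{Hdim}}
\newcommand{\nue}{\operatorname{NUE}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\wt}{\operatorname{wt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-ergodic directions on curves]{Non-ergodic directions have Hausdorff dimension $1/2$ almost everywhere on curves of translation surfaces}
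\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a $C^2$ curve in any stratum of translation surfaces of genus at least two, along which the plane of absolute periods moves. We show that almost every surface on the curve, outside finitely many proper orbit closures, has a set of non-ergodic directions of Hausdorff dimension $1/2$. We prove the corresponding result in hyperelliptic loci. As an application, the dimension is $1/2$ for the billiard in almost every polygon with prescribed angles, for infinitely many choices of angles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A translation surface $X$ carries an area preserving straight line flow in each direction. Let $\NE(X)$ be the set of directions in which area is not ergodic, and let $\nue(X)\supset\NE(X)$ be the set of directions in which the flow is not uniquely ergodic. Kerckhoff, Masur and Smillie \cite{KMS} proved that these sets have measure zero, and Masur sharpened this.

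\begin{theorem*}\cite{M92}
Every translation surface satisfies $\Hdim\nue(X)\le 1/2$.
\end{theorem*}

Masur and Smillie \cite{MS} showed that on each component of a stratum of genus at least two, the dimension is almost everywhere a positive constant. Athreya and Chaika \cite{AC} found that the constant is $1/2$ for $\hh(2)$. Their result was extended to hyperelliptic components by Chaika and Masur \cite{CM}, to further components by Wei \cite{Wei}, and very recently to all components by Gottlieb Fenves.

\begin{theorem*}\cite{GF}
In genus at least two, $\Hdim\NE(X)=1/2$ for almost every $X$ with respect to Masur--Veech measure.
\end{theorem*}

A statement about Masur--Veech measure gives no information on a family of surfaces of positive codimension. The unfoldings of the polygons with given angles, which motivate the subject, form such a family. In this paper we replace Masur--Veech measure by length on a curve.

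The \emph{period plane} of $X$ is the plane in $H^1(X;\R)$ spanned by the real and imaginary parts of its one-form. A curve $X_\lambda$ is \emph{moving} at $\lambda$ if its period plane, as a point of the Grassmannian, has non-zero derivative there. This excludes only the directions spanned by the $GL_2^+(\R)$ action and by the deformations that fix absolute periods. Recall that the affine invariant submanifolds of \emph{full rank} are the components of strata and of hyperelliptic loci \cite{MiWr}.

\begin{thm}\label{thm:main}
Let $\M$ have full rank and genus at least two, and let $X_\lambda$ be a $C^2$ curve in $\M$. For almost every $\lambda$ at which the curve is moving and the $GL_2^+(\R)$ orbit of $X_\lambda$ is dense in $\M$,
$$\Hdim\NE(X_\lambda)=\Hdim\nue(X_\lambda)=\frac12 .$$
\end{thm}

Only countably many directions fail to be minimal, so the minimal non-ergodic directions have the same dimension. The next result shows that the hypothesis on the orbit is mild.

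\begin{thm}\label{thm:family}
Let $\hh$ be a component of a stratum of genus at least two.
\begin{enumerate}
\item There is a finite union $Z$ of proper affine invariant submanifolds of $\hh$ with the following property. On every $C^2$ curve in $\hh\setminus Z$ that is moving almost everywhere, almost every surface has $\Hdim\NE=1/2$.
\item Consider a connected real analytic family in $\hh$, of any dimension, whose period plane is not locally constant. If the smallest affine invariant submanifold containing it has full rank, then almost every member has $\Hdim\NE=1/2$.
\end{enumerate}
\end{thm}

Taking the family to be an open subset of $\hh$ recovers the results of \cite{AC,CM,Wei,GF} quoted above. Taking it to be a family of unfoldings gives the following. The simple $n$-gons with given angles (none equal to $\pi$) are parametrized by an open subset of $\R^{n-2}$, on which we use Lebesgue measure.

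\begin{thm}\label{thm:poly}
Fix the angles of a rational $n$-gon, and assume one of the following:
\begin{enumerate}
\item $n\ge4$ and all angles are multiples of $\pi/3$;
\item $n\ge5$ and all but at most two angles are multiples of $\pi/2$.
\end{enumerate}
For almost every polygon with these angles, the directions in which the billiard flow is minimal but not ergodic form a set of Hausdorff dimension $1/2$. More generally, this holds whenever $n\ge 4$ and the generic unfolding has genus at least two and an orbit closure of full rank.
\end{thm}

\begin{rem}
Dimension $1/2$ was known on some special families of positive codimension: for pairs of slit tori by Cheung \cite{Ch} and Cheung, Hubert and Masur \cite{CHM}, and in eigenform loci by Wei and Yang \cite{WY}. These families lie in orbit closures of rank one, where the period plane is constant, so those results and ours are complementary.

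``Almost every'' cannot be replaced by ``every'' in Theorem \ref{thm:poly}. A right-angled polygon with rational sides unfolds to a square-tiled surface, for which $\nue$ is countable. We do not answer the question of Chaika and Masur \cite{CM} whether the dimension can ever differ from $0$ and $1/2$, and we do not treat orbit closures of less than full rank.
\end{rem}

\subsection{Outline of proof}
We write $X$ as a surface $S$ with a torus glued in along a slit, and take a cylinder $\CC$ that nearly fills the torus. We then alternate two moves. The first keeps $\CC$ and changes the slit. The second keeps the slit and changes $\CC$. If the areas exchanged are summable, the directions of the cylinders converge to a non-ergodic direction. If we can twist a nearly arbitrary large number of times about $\CC$ before each change, the limits fill a set of dimension $1/2$ (Section \ref{sec:abstract}). This much is the scheme of \cite{MS,Ch,ChM}. Torus splittings with long twists are also the basis of \cite{GF}.

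The difficulty is to continue. To find the next slit, we need the Teichm\"uller geodesic of $S$ in a direction close to that of $\CC$ to return to compact sets, away from certain invariant submanifolds. The available directions are far too sparse for theorems about almost every direction to apply. In \cite{GF} this is overcome with the smooth measure and its spectral gap. We have only one parameter.

Our main observation is that one parameter is enough. As $\lambda$ varies, $\CC$ and $S$ turn at different rates. The two moves exchange very little area, so this difference persists forever. Meanwhile all other deformations of $S$ are damped relative to its turning. Seen from the direction of $\CC$, the family $S_\lambda$ is therefore close to a horocycle arc at every scale, and the recurrence estimates of Eskin, Mirzakhani and Mohammadi \cite{EMM} hold on every such arc. Section \ref{sec:paths} carries this out. The idea of comparing a curve with a horocycle goes back to Minsky and Weiss \cite{MW14}.

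To begin the construction we need a cylinder whose rate of turning differs from the average. In Section \ref{sec:verify} we find one after blowing up the curve to a line. The Lebesgue density theorem then gives Theorem \ref{thm:main} in Section \ref{sec:bounds}.

\section{Background material}\label{sec:background}

\subsection{Our spaces}
A translation surface $S$ comes with a finite non-empty set $\Sigma$ of singular points, which may include marked points of angle $2\pi$. The theorems we quote hold in this generality; see \cite{LMW} for those of \cite{EM,EMM}. The periods of $S$ are a pair $(x,y)$ of classes in $H^1(S,\Sigma;\R)$, and $\area(S)=\langle x,y\rangle$ for the intersection form. We use one letter for an oriented saddle connection, its homology class and its holonomy vector. We write $\sys(S)$ for the length of a shortest saddle connection. We set
$$v\times v'=x(v)y(v')-y(v)x(v'),\qquad \theta(v)=\frac{x(v)}{y(v)},\qquad
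g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$
Directions are parametrized by $\theta$. Our surfaces have areas bounded away from $0$ and $\infty$, and results stated for area one are applied after rescaling.

For a class $\phi$ with values in $\R$ or $\R^2$, let $\|\phi\|_S=\sup_\gamma|\phi(\gamma)|/|\gamma|$, where $\gamma$ runs over saddle connections. This is a continuous Finsler norm on the stratum, and $\log\sys$ is Lipschitz for its distance $d$ \cite[\S2.2]{AGY}. Directly from the definition, for $g\in SL_2(\R)$ and a tangent vector $\xi$,
\begin{equation}\label{eq:lip}
\|g\xi\|_{gS}\le\|g\|^2\|\xi\|_S,\qquad d(gS,gS')\le\|g\|^2d(S,S'),
\end{equation}
and for a real class $\phi$,
\begin{equation}\label{eq:mono}
t\mapsto e^{-t}\|\phi\|_{g_tS}\quad\text{is non-increasing.}
\end{equation}
Two non-parallel segments shorter than $\sys(S)/2$ cross at most once. Hence the number of crossings of two saddle connections satisfies, with an absolute constant $C$,
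\begin{equation}\label{eq:cross}
i(\gamma,\sigma)+1\le C|\gamma||\sigma|/\sys(S)^2 .
\end{equation}

\subsection{Contraction and recurrence}
The first result is Forni's estimate \cite{Fo}, in the form given by Avila and Gou\"ezel \cite[\S\S4--5]{AG} and iterated using \eqref{eq:mono}.

\begin{thm}\label{thm:contract}
For each compact subset $K$ of a stratum there is $\kappa>0$ with the following property. Let $S$ have periods $(x,y)$ and let $\langle x,\phi\rangle=0$. If $\{\tau\in[0,t]:g_\tau S\in K\}$ has measure $L$, then $e^{-t}\|\phi\|_{g_tS}\le 2e^{-\kappa L}\|\phi\|_S$.
\end{thm}

\begin{thm}[{\cite[Theorem 6.3]{MW02}}]\label{thm:MW}
There are $C,\kappa,\rho_0>0$, depending on the stratum, with the following property. Let $S$ have area one, let $J$ be an interval and let $\rho\le\rho_0$. If $\sup_{s\in J}|u_s\gamma|\ge\rho$ for every saddle connection $\gamma$, then
$$|\{s\in J:\sys(u_sS)<\epsilon\}|\le C(\epsilon/\rho)^\kappa|J| .$$
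\end{thm}

\begin{thm}[{\cite[\S2, in particular Proposition 2.13]{EMM}}]\label{thm:EMM}
A stratum contains countably many affine invariant submanifolds, and every closed invariant set $E$ is a finite union of them. If $E$ is proper, there are a function $f\ge1$ on its complement and constants $B,C$ such that:
\begin{enumerate}
\item among surfaces of area one, $f$ is bounded exactly on the relatively compact subsets of the complement of $E$;
\item $f(gS)\le C\|g\|^Cf(S)$ for $g\in SL_2(\R)$;
\item for each $\epsilon>0$ and all large $\tau$, every $S$ satisfies $\int_0^1f(g_\tau u_sS)\,ds\le\epsilon f(S)+B$.
\end{enumerate}
\end{thm}

In \cite{EMM}, (3) is stated for circles. The form above follows because, for $s\in[0,1]$, the matrix $g_\tau u_s$ is a bounded matrix times $g_\tau$ times a rotation by $\pm\arctan s$. We extend $f$ to be invariant under scaling.

\subsection{Handles}
Let $\sigma$ be a saddle connection on $S$ from $p$ to $q$, where possibly $p=q$. Let $w,h$ be vectors with $w\times\sigma>0$ and $w\times h>0$. Cut $S$ along $\sigma$ and insert the parallelogram $\Pi$ spanned by $w$ and $\sigma$. Join the two free sides of $\Pi$ by a cylinder $\CC$ with core $w$ and crossing saddle connection $h$. We call the result $X(S,\sigma,w,h)$, and we call such a presentation of a surface a \emph{handle} on it. The union $\Pi\cup\CC$ is the torus $\R^2/(\Z w+\Z(h+\sigma))$, slit along $\sigma$.

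The periods of $S$, together with $w$ and $h$, are period coordinates for $X$. So a class $\phi$ on $X$ determines a class $\phi^S$ on $S$. Explicitly, a saddle connection $\gamma$ of $S$ lifts to a path $\tilde\gamma$ in $X$ that traverses $\Pi$ along $\pm w$ at each crossing of $\sigma$. If $j$ is the signed number of these crossings, then
\begin{equation}\label{eq:restrict}
\phi^S(\gamma)=\phi(\tilde\gamma)-j\phi(w).
\end{equation}
Since $\area(X)=\area(S)+w\times(h+\sigma)$ on an open set of periods,
\begin{equation}\label{eq:symp}
\langle\phi_1,\phi_2\rangle_X=\langle\phi_1^S,\phi_2^S\rangle_S+\phi_1(w)\phi_2(h+\sigma)-\phi_1(h+\sigma)\phi_2(w).
\end{equation}

\begin{lem}\label{lem:recut}
Suppose $X$ is obtained by gluing $S$ to $\R^2/\Lambda$ along a slit $\sigma$. If $(w,v)$ is a basis of $\Lambda$ with $0<w\times\sigma<w\times v$, then $X=X(S,\sigma,w,v-\sigma)$.
\end{lem}

\begin{proof}
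Each closed line of the torus parallel to $w$ meets the slit at most once. The lines that meet it sweep out $\Pi$, and the others sweep out $\CC$.
\end{proof}

From now on $\M$ is as in Theorem \ref{thm:main}. \emph{If $\M$ is not a component of a stratum, we require $S$ to be hyperelliptic, and we require $\Sigma$, the slit $\sigma$ and the passages defined below to be invariant under its involution.} The involution then extends to $X$ by the central symmetries of $\Pi$ and $\CC$.

\begin{lem}\label{lem:exist}
Some surface in $\M$ has a handle.
\end{lem}

\begin{proof}
Let $\M$ be a component of a stratum. By \cite[Theorem 3.1]{Fic}, each of its Rauzy classes contains a permutation with rows $(a,B_1,\dots,B_k,z)$ and $(z,\bar B_1,\dots,\bar B_k,a)$, where $\bar B_i$ is the block $B_i$ reversed. As in \cite{Zo}, this gives a surface in $\M$ with one horizontal cylinder, crossed by $a$, whose boundaries spell the remaining letters of the two rows. The genus exceeds one, so some block has two consecutive letters $c,d$. Twist the cylinder until $cd$ on the top lies directly above $dc$ on the bottom. The rectangle between them is a torus slit along its vertical sides. Lemma \ref{lem:recut} applies, with $w$ the vector from the lower copy of $d$ to the upper one.

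Otherwise $\M$ consists of the double covers of a genus zero stratum $Q(k_1,\dots,k_r,-1^m)$ of quadratic differentials, with $k_1\ge1$ and $m\ge5$. Such strata are connected. Take a sphere in $Q(k_1-2,k_2,\dots,k_r,-1^{m-2})$ with a saddle connection from the first point to one of the last $m-2$ poles, for instance by placing these two points close together. Let $S$ be its double cover, with the preimages of the first $r$ points as singular set, and let $\sigma$ be the lift of the saddle connection. Attaching a handle adds $2\pi$ to the angle at the first point, removes one pole and creates three. So the result lies in $\M$.
\end{proof}

Fix such a handle, and let $\Q$ be the component of the stratum, or of the hyperelliptic locus, that contains $S$. Then $S\in\Q$ and $(w,h)$ are local coordinates on $\M$.

A \emph{framing} of a surface in $\Q$ consists of an open half-plane of directions and two sectors of angle $\pi$ at singular points: one of outgoing rays and one of incoming rays, both with directions in that half-plane. A \emph{passage} for the framing is a saddle connection that starts in the first sector and ends in the second. A handle determines a framing, with half-plane $\{v:w\times v>0\}$, for which $\sigma$ is a passage.

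Let $\hat\Q$ be the connected component of the space of framed surfaces that contains our example. Its fibers over $\Q$ are finite unions of circles. We only consider handles with framing in $\hat\Q$; all our constructions preserve this. Let $E\subset\Q$ be the set of surfaces having a framing in $\hat\Q$ with no passage.

\begin{lem}\label{lem:E}
The set $E$ is closed, invariant and of measure zero.
\end{lem}

\begin{proof}
It is closed because passages persist under perturbation and the fibers of $\hat\Q$ are compact. It is clearly invariant. The framings whose half-plane is the upper one form a connected finite cover of $\Q$. The Hopf argument of Masur and Veech \cite{M82,V86} shows that $g_t$ is ergodic on its area one locus. So almost every forward orbit in the cover returns infinitely often to the open set where there is a nearly vertical passage. Pulling back, the initial surface has passages with directions tending to the vertical. By rotation invariance, for almost every $S\in\Q$ the directions of passages are dense in each circle over $S$. Such an $S$ is not in $E$.
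\end{proof}

We fix the function $f$ that Theorem \ref{thm:EMM} associates with $E$.

\section{Abstract setup}\label{sec:abstract}

Let $\T_n$ be the set of multiples of $\lceil e^{3n^2}\rceil$ in $[e^{n^6},2e^{n^6}]$. These are the numbers of twists that we allow at level $n$.

\begin{prop}\label{prop:abstract}
Let $n_0$ be large in terms of $C$, and let $X_\lambda$, $\lambda\in I$, be a curve of translation surfaces. Suppose that each $T\in\Omega=\prod_{n>n_0}\T_n$ is assigned a set $I_T\subset I$ with $|I_T|\ge|I|/2$, and that $\{(T,\lambda):\lambda\in I_T\}$ is Borel. Suppose that for $\lambda\in I_T$ and $n>n_0$ there is a cylinder $\CC_n\subset X_\lambda$, with core $w_n$ and crossing vector $h_n$, such that:
\begin{enumerate}
\item $w_n$ and $h_n$ depend only on $\lambda$ and on the $T_j$ with $j<n$;
\item $1/C\le\area(\CC_n)\le\area(X_\lambda)-1/C\le C$, and $\sum_n\area(\CC_n\triangle\CC_{n+1})<\infty$;
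\item with $W_n=y(w_n)$, we have $|w_n|+|h_n|\le CW_n$ and $\frac12T_nW_n\le W_{n+1}\le2T_nW_n$;
\item $|\theta(w_{n+1})-\theta(h_n+T_nw_n)|\le Ce^{2n^2}(T_nW_n)^{-2}$.
\end{enumerate}
Then $\Hdim\NE(X_\lambda)\ge1/2$ for a set of $\lambda$ of measure at least $|I|/2$.
\end{prop}

\begin{proof}
Give $\Omega$ the product of the uniform measures. By Fubini's theorem, the set $\Omega_\lambda=\{T:\lambda\in I_T\}$ has positive measure for at least half of the $\lambda$. Fix such a $\lambda$.

For $T\in\Omega_\lambda$, conditions (2)--(4) give $|\theta(w_{n+1})-\theta(w_n)|=O(T_n^{-1}W_n^{-2})$. So $\theta(w_n)$ has a limit $\Theta(T)$, and
\begin{equation}\label{eq:Theta}
\Theta(T)=\theta(h_n+T_nw_n)+O\big(e^{2n^2}(T_nW_n)^{-2}\big).
\end{equation}
By (2), the indicator functions of the $\CC_n$ converge in $L^1$ to a non-constant function. The $n$th one is invariant under the flow in direction $\theta(w_n)$. For each fixed time, the flow acts on $L^1$ by isometries that depend strongly continuously on the direction. Hence the limit is invariant in direction $\Theta(T)$, and $\Theta(T)\in\NE(X_\lambda)$. This is the criterion of \cite{MS}.

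Suppose that $T,\tilde T\in\Omega_\lambda$ first differ at the index $n$. They share $w_n$ and $h_n$, and
$$|\theta(h_n+T_nw_n)-\theta(h_n+\tilde T_nw_n)|\asymp|T_n-\tilde T_n|\,(T_nW_n)^{-2}\ge e^{3n^2}(T_nW_n)^{-2}.$$
By \eqref{eq:Theta}, $|\Theta(T)-\Theta(\tilde T)|\ge(T_nW_n)^{-2}$. Put $L_n=\sum_{j\le n}j^6$ and $r_n=e^{-2L_n-n^2}$. By (3), $\log(T_nW_n)=L_n+O(n)$. So for large $n$, any two sequences whose images are within $r_n$ of each other agree up to the index $n$. The sequences with a given beginning of this length have measure $e^{-L_n+O(n^3)}$. Since $L_{n+1}/L_n\to1$, the image under $\Theta$ of the measure on $\Omega_\lambda$ gives mass at most $r^{1/2-o(1)}$ to each interval of length $r$. The mass distribution principle finishes the proof.
\end{proof}

\section{The paths we take}\label{sec:paths}

Lemma \ref{lem:recut} changes the cylinder of a handle and keeps the slit. We begin with the other move, and then run both along a curve.

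\subsection{Changing the slit}
The \emph{weight} of a handle, after applying $G\in SL_2(\R)$, is
$$\wt(G)=|Gw|\,\sup_\gamma\frac{i(\gamma,\sigma)+1}{|G\gamma|},$$
where $\gamma$ runs over the saddle connections of $S$. By \eqref{eq:cross}, for any $G_0\in SL_2(\R)$,
\begin{equation}\label{eq:weight}
\wt(G)\le C\,|Gw|\,\|G_0G^{-1}\|\,\frac{|G_0\sigma|}{\sys(G_0S)^2}.
\end{equation}
By \eqref{eq:restrict}, every class $\phi$ on $X$ satisfies
\begin{equation}\label{eq:apriori}
\|\phi^S\|_{GS}\le\|G^{-1}\|\,(1+2\wt(G))\,\|\phi\|_X .
\end{equation}

\begin{lem}\label{lem:slit}
For each compact $K\subset\Q\setminus E$ there is $R$ with the following property. Let $X=X(S,\sigma,w,h)$, where $S\in K$ and $\omega=\wt(\mathrm{Id})\le1/R$. Then $X=X(S',\sigma',w,h)$, where:
\begin{enumerate}
\item $|\sigma'|\le R$ and $w\times\sigma'\ge|w|/R$;
\item there is a class $\nu\in H^1(S,\Sigma;\Z)$ with $|w|\,\|\nu\|_S\le R\omega$, such that $S'$ is reached from $S$ along the segment $(x,y)+\tau\nu w$, $0\le\tau\le1$, and this segment has length at most $R\omega$;
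\item $\phi^{S'}=\phi^S+\phi(w)\nu$ for every class $\phi$ on $X$.
\end{enumerate}
The same $\sigma'$ and $\nu$ can be used throughout any deformation in which the weight stays at most $1/R$, the surface $S$ moves by at most $1/R$, and $w$ changes by at most $|w|/R$.
\end{lem}

\begin{proof}
Rotate so that $w$ points to the right. By compactness there is $\rho=\rho(K)>0$ and a passage $\beta$ for the framing with the following properties: $|\beta|<1/\rho$, $y(\beta)>\rho$, and the open horizontal segments of radius $\rho$ centered at the interior points of $\beta$ sweep out an embedded parallelogram $U\subset S\setminus\Sigma$. By a Lebesgue number argument, we can choose $\beta$ so that it serves for all framed surfaces within a fixed distance. This will give the last assertion.

Collapsing the horizontal segments of $\Pi$ maps $X\setminus\CC$ onto $S$. The preimage of each horizontal segment of $U$ is a horizontal segment without singular points. So the preimage $\tilde U$ of $U$ develops injectively into the plane. Both $\sigma$ and $\beta$ are passages, so the lower and upper sides of $\Pi$ lie in the lower and upper boundary of $\tilde U$.

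The lift of $\beta$ develops to a staircase from the lower side of $\Pi$ to the upper side, made of pieces of $\beta$ and $i(\beta,\sigma)$ steps $\pm w$. At each intermediate height, $\tilde U$ extends at least $\rho$ to the left and to the right of the staircase. For large $R$ we have $(i(\beta,\sigma)+1)|w|\le\omega|\beta|<\rho$. Therefore the straight parallelogram $\Pi'$ joining those two sides runs inside $\tilde U$. Let $\sigma'$ be its lateral side. Remove $\Pi'\cup\CC$ from $X$ and glue the two lateral sides to obtain $S'$. Then $X=X(S',\sigma',w,h)$ and (1) holds. In the hyperelliptic case $\beta$ is invariant, and hence so is $\Pi'$.

For a saddle connection $\gamma$ of $S$, let $\nu(\gamma)$ be the signed number of crossings of $\tilde\gamma$ with $\Pi$, minus that with $\Pi'$. Then $|\nu(\gamma)|\le i(\gamma,\sigma)+i(\gamma,\beta)+O(1)$. Together with \eqref{eq:cross} this bounds $\|\nu\|_S$ as claimed, and (3) follows from \eqref{eq:restrict}. Finally, repeat the construction with $\tau w$ in place of $w$. This gives a path from $S$ to $S'$ with periods $(x,y)+\tau\nu w$, which proves (2).
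\end{proof}

\subsection{Arcs}\label{sec:arcs}
Let $X_\lambda$ be a $C^1$ curve in a fixed compact subset of a period chart of $\M$, with periods $(x,y)$. A dot denotes $d/d\lambda$. The \emph{turning rate} of a class $\gamma$ is $\chi(\gamma)=\frac d{d\lambda}\theta(\gamma)$. We consider handles $X_\lambda=X(S_\lambda,\sigma,w,h)$ that vary continuously over an interval $I$, and we put $\alpha=\area(\CC)=w\times h$. Fix $A\ge1$. We assume that on $I$
\begin{equation}\label{eq:standing}
\begin{gathered}
\|\dot x\|_{X_\lambda},\ \|\dot y\|_{X_\lambda},\ |\theta(w)|<A,\qquad y(w)>1/A,\qquad |h|<A|w|,\\
1/A<\alpha<\area(X_\lambda)-1/A,\\
\big|\area(X_\lambda)\chi(w)-\langle x-\theta(w)y,\ \dot x-\theta(w)\dot y\rangle\big|>1/A .
\end{gathered}
\end{equation}
The last line says that $\CC$ does not turn at the average rate of the surface. From now on $C$, $\kappa>0$ and implied constants may depend on $A$ and on the compact set, and may change from line to line. The level $n$ is always large in terms of them.

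\begin{defin}
An \emph{arc} consists of such a handle over $I$, an integer $T$, and a time $t\ge0$ with $\frac12e^{-2t}\le|I|\le e^{-2t}$. To an arc we attach
$$m=h+Tw,\qquad\theta=\theta(m),\qquad G_\lambda=g_tu_{-\theta},\qquad Y_\lambda=G_\lambda S_\lambda,\qquad\hat\gamma=G_\lambda\gamma,$$
$$z=\dot x-\theta\dot y,\qquad c=\frac{\langle x^S-\theta y^S,z^S\rangle}{\area(S)},$$
all of which depend on $\lambda$, and the three numbers
$$a=\sup_Ix(\hat w),\qquad b=\sup_Iy(\hat w),\qquad\eta=\sup_I\,e^{-t}\|z^S-cy^S\|_{Y_\lambda}.$$
\end{defin}

Thus $c$ is the average turning rate of $S$. We call $\eta$ the \emph{defect}; it measures how far $S$ is from turning rigidly at that rate. We have $\dot\theta=z(m)/y(m)$. The integer $T$ will always be large, so that $\dot\theta=\chi(w)+O(1/T)$ is bounded. Since $x(\hat w)y(\hat m)=\alpha$, we have throughout $I$
\begin{equation}\label{eq:ab}
x(\hat w)\asymp a,\qquad y(\hat w)\asymp b,\qquad ab\asymp1/T .
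\end{equation}
Differentiating $\hat\gamma=(e^t(x-\theta y)(\gamma),e^{-t}y(\gamma))$ gives
\begin{equation}\label{eq:logder}
|d\hat\gamma/d\lambda|\le Ce^t|\gamma|\le Ce^{2t}|\hat\gamma|\qquad\text{for }\gamma=w,\sigma,m .
\end{equation}

\begin{lem}\label{lem:shadow}
Suppose that $\wt(G_\lambda)\le1$, and that $|\hat w||\hat\sigma|$ and $1/T$ are sufficiently small on $I$. Then $|c-\dot\theta|\asymp1$. If $\lambda_0$ is the left endpoint of $I$ and $s(\lambda)=e^{2t}\int_{\lambda_0}^\lambda(c-\dot\theta)$, then
$$d\big(Y_\lambda,u_{s(\lambda)}Y_{\lambda_0}\big)\le C(\eta+e^{-2t}).$$
\end{lem}

\begin{proof}
Apply \eqref{eq:symp} to $x-\theta y$ and $z$. We may replace $h$ by $m$ in that formula, and $x-\theta y$ vanishes on $m$. The two terms involving $\sigma$ are $O(|\hat w||\hat\sigma|)$, so
$$\langle x-\theta y,z\rangle_X=c\area(S)+\alpha\dot\theta+O(|\hat w||\hat\sigma|).$$
Since $\area(X)=\area(S)+\alpha+w\times\sigma$, this becomes
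$$(c-\dot\theta)\area(S)=\langle x-\theta y,z\rangle_X-\area(X)\dot\theta+O(|\hat w||\hat\sigma|),$$
and \eqref{eq:standing} gives $|c-\dot\theta|\asymp1$. In period coordinates,
\begin{equation}\label{eq:der}
\dot Y_\lambda=e^{2t}(c-\dot\theta)\,(e^{-t}y^S,\,0)+\big(e^t(z^S-cy^S),\ e^{-t}\dot y^S\big).
\end{equation}
The first term is $\dot s$ times the generator of $u_s$. By \eqref{eq:apriori}, $e^{-t}\|\dot y^S\|_{Y_\lambda}\le C$, so the second term has norm at most $e^{2t}\eta+C$. As $s$ is bounded, the path $u_{-s(\lambda)}Y_\lambda$ has length at most $C(\eta+e^{-2t})$. Now use \eqref{eq:lip}.
\end{proof}

\subsection{One step}
The next lemma advances the time while keeping the cylinder. The recurrence argument in its proof is that of \cite{At,EMM}.

\begin{lem}\label{lem:step}
There are a compact set $K'\subset\Q\setminus E$ and a constant $C'$ with the following property. Let $\ell=n$ or $\ell=n^3$. Suppose that an arc satisfies, on all of $I$,
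$$f(Y_\lambda)\le e^{\ell/\sqrt n},\quad\sys(Y_\lambda)\ge e^{-n},\quad|\hat\sigma|\le e^n,\quad\eta+a+e^{-2t}\le e^{-10\ell},\quad b\le e^{-n^2/3}.$$
Then, apart from a set of measure at most $e^{-\kappa n}|I|$, the interval $I$ is divided into finitely many intervals that carry new arcs with the same $w,h,T$. Each new arc has time in $[t+\ell/2,t+2\ell]$, has defect at most $\eta/2+e^{4n}b$, and satisfies
\begin{equation}\label{eq:regular}
Y_\lambda\in K',\qquad|\hat\sigma|\le C',\qquad\hat w\times\hat\sigma\ge|\hat w|/C' .
\end{equation}
\end{lem}

\begin{proof}
For $0\le\tau\le\ell$, the bound \eqref{eq:weight} with $G_0=G_\lambda$ gives
\begin{equation}\label{eq:wtstep}
\wt(g_\tau G_\lambda)\le Ce^{\tau+3n}|g_\tau\hat w|\le Ce^{3n}(e^{2\ell}a+b)\le e^{-n}.
\end{equation}
In particular Lemma \ref{lem:shadow} applies.

\emph{Returns to a compact set.} Let $\tau_0\ge1$ be such that $e^{2\tau_0}$ is an integer, and let $\mathcal P_j$ be the partition of $I$ into $e^{2j\tau_0}$ equal intervals. On an interval of $\mathcal P_j$ with left endpoint $\lambda_j$, put $Z_j=g_{j\tau_0}u_{s(\lambda_j)}Y_{\lambda_0}$ and $f_j=f(Z_j)$. On that interval $g_{j\tau_0}u_{s(\lambda)}Y_{\lambda_0}=u_rZ_j$, where $r$ is bounded and has a bounded density with respect to normalized length. So if $\tau_0$ is a large enough constant, Theorem \ref{thm:EMM} gives
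$$\mathbb E(f_{j+1}\mid\mathcal P_j)\le\tfrac14f_j+B_1$$
for a constant $B_1$. Call $j$ a \emph{return} if $f_j\le4B_1$. Where $j$ is not a return, the right side is at most $f_j/2$. Since $f\ge1$, the probability of having no return in $[j,j+k]$ is at most $2^{-k}\,\mathbb Ef_j$. Moreover $\mathbb Ef_j\le4^{-j}f_0+2B_1\le C$ once $j\tau_0\ge\ell/2$.

By Lemma \ref{lem:shadow} and \eqref{eq:lip}, for $j\tau_0\le\ell$ the surface $g_{j\tau_0}Y_\lambda$ is within $Ce^{-8\ell}$ of $u_rZ_j$. Hence there is a fixed compact set $K\subset\Q\setminus E$ that contains $g_\tau Y_\lambda$ during the unit of time preceding each return.

Cut $[\ell/2,\ell]$ into $N$ equal windows, where the constant $N$ is chosen below. Outside a proportion $e^{-\kappa n}$ of $I$, every window contains the time $j\tau_0$ of a return. Stop at the first such time $\tau=j\tau_0$ in the last window. The stopping time is constant on the corresponding interval of $\mathcal P_j$.

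\emph{The new arcs.} Put $t'=t+\tau+\tau_1$, where $\tau_1$ is a large constant, and cut each stopped interval into pieces of length between $\frac12e^{-2t'}$ and $e^{-2t'}$. By \eqref{eq:der}, \eqref{eq:lip} and \eqref{eq:logder}, along one piece the surface $g_\tau Y_\lambda$ moves by $O(e^{-2\tau_1})$, and $g_\tau\hat w$ changes by $O(e^{-2\tau_1}|g_\tau\hat w|)$. In view of \eqref{eq:wtstep}, Lemma \ref{lem:slit} gives a new slit $\sigma'$ and surfaces $S'_\lambda$ over the whole piece. At time $t'$ they satisfy \eqref{eq:regular}.

It remains to bound the defect. Let $\phi=z-cy$. By the choice of $c$ we have $\langle x^S-\theta y^S,\phi^S\rangle=0$, so Theorem \ref{thm:contract} gives
$$e^{-t-\tau}\|\phi^S\|_{g_\tau Y_\lambda}\le2e^{-\kappa_KN}\eta ,$$
where $\kappa_K$ depends only on $K$. Also $|\phi(w)|\le Cy(w)\le Ce^tb$, and $\|\nu\|_{g_\tau Y_\lambda}\le Ce^{\tau+3n}$ by \eqref{eq:wtstep}. Therefore
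$$e^{-t-\tau}\|\phi^{S'}\|_{g_\tau G_\lambda S'}\le C\big(e^{-\kappa_KN}\eta+e^{3n}b\big).$$
Replacing $c$ by the average rate of $S'$ applies a projection to $\phi^{S'}$, and this projection is bounded over compact sets. By \eqref{eq:mono}, the new defect obeys the same bound with a larger $C$, still independent of $N$. Choose $N$ so that $Ce^{-\kappa_KN}\le1/2$.
\end{proof}

The lemma remains true if $K'$ and $C'$ are enlarged. We will enlarge them once, in Lemma \ref{lem:line}, and later constants may depend on this.

\subsection{From one cylinder to the next}

\begin{defin}
An \emph{initial arc of level $n$} is an arc that satisfies \eqref{eq:regular} and has
$$T\in\T_n,\qquad e^{-n^4}<b<e^{-n^2/2},\qquad\eta<e^{-n^2/2}.$$
\end{defin}

\begin{prop}\label{prop:level}
Take an initial arc of level $n$ over $I$, and let $T_+\in\T_{n+1}$. Apart from a set of measure at most $e^{-\kappa n}|I|$, the interval $I$ is divided into finitely many intervals that carry initial arcs of level $n+1$ with integer $T_+$. Their cylinders $\CC_+$ and vectors $w_+,h_+$ do not depend on $T_+$. With $W=y(w)$ and $\delta=e^{-n^2/2}$, they satisfy
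$$\area(\CC\triangle\CC_+)\le\delta,\qquad|\chi(w_+)-\chi(w)|\le\delta,\qquad|y(w_+)-TW|\le\delta TW,\qquad|h_+|\le\delta|w_+|,$$
$$|\theta(w_+)-\theta(h+Tw)|\le Ce^{2n^2}(TW)^{-2}.$$
\end{prop}

These estimates show that the new handles satisfy \eqref{eq:standing} with $A+O(\delta)$ in place of $A$.

\begin{proof}
\emph{Twisting about $\CC$.} Apply Lemma \ref{lem:step} with $\ell=n$ repeatedly, and stop on each interval as soon as $a\ge e^{-n^2}$. The hypotheses hold until then: \eqref{eq:regular} is preserved, $b$ decreases, $e^{-t}=O(b)$, and the defect stays below $e^{-n^2/3}$. By \eqref{eq:ab} the elapsed time is $n^6+O(n^4)$, so the number of steps is between $n^5/3$ and $3n^5$. The proportion of $I$ that we lose is at most $3n^5e^{-\kappa n}$.

Consider a final arc, keep the usual notation for it, and write $\Delta=a$. During the last $2n^4$ steps we had $b\le e^{-n^6/2}$. Hence
\begin{equation}\label{eq:exit}
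e^{-n^2}\le\Delta\le Ce^{-n^2+2n},\qquad e^t\asymp\Delta TW,\qquad\eta\le e^{-n^4}.
\end{equation}
Now $\hat w$ is almost horizontal, so \eqref{eq:regular} gives $y(\hat\sigma)\asymp1$ and $w\times\sigma\asymp\Delta$. The vector $\hat m$ is vertical, of length $\asymp1/\Delta$.

\emph{Changing the cylinder.} Let $\psi=(m\times\sigma)/(w\times\sigma)$. Then $|\psi|\le C\Delta^{-2}$, and $|\dot\psi|\le Ce^{2t}\Delta^{-2}$ by \eqref{eq:logder}. Cut the interval into pieces $I_1$ of length $\asymp\Delta^2e^{-2t}$ on which $\psi$ varies by at most $1$. On each piece choose an integer $k$ with $1\le\psi+k\le3$, and set
$$w_+=m+\sigma+kw,\qquad h_+=-w-\sigma .$$
The pair $(w_+,-w)$ is a positively oriented basis of $\Z w+\Z(h+\sigma)$, and $w_+\times\sigma=(\psi+k)\,w\times\sigma\asymp\Delta$. By Lemma \ref{lem:recut}, $X_\lambda=X(S_\lambda,\sigma,w_+,h_+)$.

Both cylinders fill the same slit torus up to area $O(\Delta)$. Since $|\sigma|\asymp e^t$ and $|k|\le C\Delta^{-2}$, the classes $w_+-Tw$ and $h_+$ are sums of saddle connections of total length $O(\Delta TW)$. This bounds their holonomies and the derivatives of their holonomies, and gives the first four estimates. The last one follows from $x(\hat w_+)=O(1/\Delta)$ and $y(\hat w_+)\asymp1/\Delta$, which give $\theta(w_+)-\theta=O(e^{-2t})$.

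\emph{The new direction.} Let $\theta_+=\theta(h_++T_+w_+)$ and $Y_\lambda^+=g_tu_{-\theta_+}S_\lambda$. Then $\theta_+-\theta=O(e^{-2t})$ and $\dot\theta_+-\dot\theta=O(\Delta)$. So $Y^+_\lambda$ lies in a fixed compact subset of $\Q\setminus E$. The surfaces $S_\lambda$ have not changed, and $z^S$ has changed only by $(\theta-\theta_+)\dot y^S$. Hence $c$ changes by $O(\eta+e^{-2t})$, and the defect computed with $\theta_+$ is $O(\eta+e^{-2t})$. Arguing from \eqref{eq:der} as before, we find that on $I_1$
\begin{equation}\label{eq:shadowplus}
d\big(Y^+_\lambda,u_{s(\lambda)}Y^+_{\lambda_1}\big)\le Ce^{-n^4}.
\end{equation}
Here $\lambda_1$ is the left endpoint of $I_1$ and $|\dot s|\asymp e^{2t}$. So $s$ runs over an interval of length $\asymp\Delta^2$ with endpoint $0$.

Advance to the time $t_*=t+2\log(1/\Delta)$. Let $(x_0,y_0)$ be the holonomy of a saddle connection of $Y^+_{\lambda_1}$. On $g_{t_*-t}u_sY^+_{\lambda_1}$ its horizontal component is $\Delta^{-2}(x_0+sy_0)$. The largest absolute value of this on our interval of $s$ is at least a constant times $|x_0|+|y_0|$, which is bounded below. These surfaces form a horocycle arc, so Theorem \ref{thm:MW} applies. With \eqref{eq:shadowplus} and \eqref{eq:lip}, it shows that $\sys(g_{t_*-t}Y^+_\lambda)\ge e^{-n/2}$ outside a proportion $Ce^{-\kappa n}$ of $I_1$.

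Cut $I_1$ into arcs with time $t_*$, with the new handle and the integer $T_+$. Keep those that contain a point where this systole bound holds. Each has bounded diameter in $\Q$, so its systole is at least $e^{-n}$ throughout. We have
$$\theta(w_+)-\theta(\sigma)=\frac{w_+\times\sigma}{y(w_+)y(\sigma)}\asymp\Delta^2e^{-2t},$$
and $|\theta_+-\theta(w_+)|$ is much smaller than this. So the arcs we keep satisfy
$$|\hat\sigma|\le C,\qquad f(Y_\lambda)\le e^{Cn^2},\qquad\eta\le Ce^{-n^4},\qquad b\asymp\Delta,\qquad a\asymp(\Delta T_+)^{-1}.$$
Here we used Theorem \ref{thm:EMM}(2), \eqref{eq:mono} and \eqref{eq:ab}. Thus Lemma \ref{lem:step} applies at level $n+1$ with $\ell=(n+1)^3$. The resulting arcs have defect $O(e^{-n^4}+e^{4n}\Delta)$ and $\log(1/b)\asymp n^3$. They are initial arcs of level $n+1$.
\end{proof}

\section{Verifying the assumptions of Proposition \ref{prop:abstract}}\label{sec:verify}

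\begin{prop}\label{prop:start}
Suppose that a curve as in \S\ref{sec:arcs} carries an initial arc of level $n_0$ over $I$. If $n_0$ is large in terms of $A$, the compact set, $K'$ and $C'$, then $\Hdim\NE(X_\lambda)\ge1/2$ on a subset of $I$ of measure at least $|I|/2$.
\end{prop}

\begin{proof}
Given $T\in\Omega$, apply Proposition \ref{prop:level} successively with $T_{n_0+1},T_{n_0+2},\dots$, making each choice depend only on the integers used so far. Since $\sum_{n\ge n_0}e^{-n^2/2}$ is small, \eqref{eq:standing} holds at every level with $2A$ in place of $A$. So the constants are uniform. The set $I_T$ of parameters that are never discarded has measure at least $(1-\sum_{n\ge n_0}e^{-\kappa n})|I|\ge|I|/2$. At each level the surviving set is a finite union of intervals determined by finitely many $T_j$, which gives the Borel condition. Conditions (1)--(4) of Proposition \ref{prop:abstract} follow from Proposition \ref{prop:level} and \eqref{eq:standing}.
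\end{proof}

It remains to find one initial arc of high level. We do this first on lines through typical surfaces.

\subsection{Lines}
Fix a compact set $K_0$ of area one surfaces in $\Q\setminus E$ whose interior has measure greater than $3/4$, and a compact neighborhood $K_1$ of it that avoids $E$. In this subsection, membership in these sets is understood after rescaling. Call a handle \emph{thin} if
$$|g\sigma||gw|<\delta_0\sys(gS)^2\quad\text{for some }g\in SL_2(\R),$$
where $\delta_0$ is a small constant that depends only on $K_0$ and $K_1$.

\begin{lem}\label{lem:typical}
Almost every $Y\in\M$ has the following properties.
\begin{enumerate}
\item The cores of the thin handles on $Y$ span $H_1(Y;\R)$.
\item For every handle on $Y$ we have $y(w)\ne0$, and the forward $g_t$ orbit of $u_{-\theta(w)}S$ equidistributes in $\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Shrinking $w$ in Lemma \ref{lem:exist} gives a thin handle, and thin handles persist under perturbation. So the dimension of the span in (1) is invariant and lower semicontinuous, and its maximum is positive. On the open set where the maximum is attained, the span is locally constant. By Theorem \ref{thm:EMM}, the complement of this set is a finite union of submanifolds of real codimension at least two. So the span is invariant under the whole monodromy group of $\M$. That group is Zariski dense in the symplectic group \cite{Fil}, which proves (1). Part (2) follows from the ergodic theorem on $\Q$ and Fubini's theorem in the coordinates $(S,w,h)$.
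\end{proof}

\begin{lem}\label{lem:line}
Let $Y$, with periods $(x,y)$, be as in Lemma \ref{lem:typical}. Let $\zeta$ be a real class tangent to $\M$, with non-zero absolute part and $\langle x,\zeta\rangle=\langle y,\zeta\rangle=0$. Consider the line $X_\lambda=(x+\lambda\zeta,y)$, rotated by $\pi$ if necessary. For suitable fixed $A$, $K'$ and $C'$, it carries initial arcs of arbitrarily high level, over intervals with endpoint $0$. Each of them persists under $C^1$ small perturbations of the line.
\end{lem}

\begin{proof}
Choose a thin handle $X(S,\sigma,w,h)$ on $Y$ with $\zeta(w)\ne0$. After the rotation we may assume $y(w)>0$. On the line $z=\zeta$, the pairing in \eqref{eq:standing} vanishes, and $\chi(w)=\zeta(w)/y(w)\neq0$. So \eqref{eq:standing} holds near $\lambda=0$ for some $A$. We will change only the slit, which does not affect \eqref{eq:standing}.

We first work at $\lambda=0$, with the matrices $G(t)=g_tu_{-\theta(w)}$. For any $g$ we have $|G(t)w|\,\|gG(t)^{-1}\|\to|gw|$ as $t\to\infty$. So by \eqref{eq:weight}, $\wt(G(t))$ is at most an absolute constant times $\delta_0$ for large $t$. Choose a large $t_1$ with $G(t_1)S\in K_0$. Lemma \ref{lem:slit} gives a new pair $(S_1,\sigma_1)$. Since $G(t_1)w$ is vertical, the segment from $G(t_1)S$ to $G(t_1)S_1$ changes only vertical periods. By \eqref{eq:mono} its length does not grow under the flow. If $\delta_0$ is small, it follows that $G(t)S_1\in K_1$ whenever $t\ge t_1$ and $G(t)S\in K_0$.

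By equidistribution, this happens for at least half of the times in $[t_1,2t_1]$, and at some time $t_2\in[2t_1,3t_1]$. By \eqref{eq:weight}, the new handle has weight $O(e^{-t_1})$ at all times $t\ge t_1$. Its defect at time $t_1$ is bounded, by \eqref{eq:apriori}. By Theorem \ref{thm:contract}, its defect at time $t_2$ is $O(e^{-\kappa t_1})$ for some $\kappa\in(0,1)$. Apply Lemma \ref{lem:slit} again at time $t_2$. We obtain a pair $(S_2,\sigma_2)$ satisfying bounds of the form \eqref{eq:regular}, independent of $t_1$. As at the end of the proof of Lemma \ref{lem:step}, its defect is $O(e^{-\kappa t_1}+e^{-t_1})$.

Let $n=\lfloor\sqrt{\kappa t_1}\rfloor$ and $T\in\T_n$. Passing from $\theta(w)$ to $\theta(h+Tw)$ changes $G(t_2)$ by a shear of size $O(e^{2t_2}/T)=o(1)$. Let $t=t_2+\tau_1$ for a large constant $\tau_1$, and let $I=[0,e^{-2t}]$. Seen at time $t_2$, the surface $S_2$ moves by $O(e^{-2\tau_1})$ along $I$, and the relative change of $w$ is of the same order. So the handle persists over $I$. The classes $\zeta^{S_2}$ and $y^{S_2}$ are constant, so the defect stays $O(e^{-n^2})$. Finally $b\asymp e^{-t_2}$, where $2n^2\le t_2\le Cn^2$.

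Enlarge $K'$ and $C'$, independently of $t_1$, so that \eqref{eq:regular} holds with room to spare. For large $t_1$ we then have an initial arc of level $n$. Its defining conditions involve only the curve and its first derivative on $I$, and they survive small changes of these.
\end{proof}

\subsection{Blowing up a curve}
Over the area one locus of $\M$, let $V$ be the bundle of tangent vectors both of whose components are $\langle\cdot,\cdot\rangle$-orthogonal to $x$ and $y$. It is an $SL_2(\R)$ invariant complement to the tangent spaces of the $GL_2^+(\R)$ orbits. Let $V_0\subset V$ consist of the vectors with zero absolute part. A curve is moving exactly when the $V$ component of its derivative is not in $V_0$.

Let $\mu$ be the affine probability measure of $\M$. We use three known facts.
\begin{itemize}
\item[(a)] If $X$ has dense orbit, then for almost every $s$ the forward $g_t$ orbit of $u_sX$ equidistributes for $\mu$ \cite{CE}.
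\item[(b)] The bundle $V/V_0$ has no proper non-zero measurable invariant subbundle, and its top Lyapunov exponent $\Lambda$ exceeds $1$. Indeed, $V/V_0$ is the tensor product of the period plane with its symplectic complement. By \cite{EFW,Fil} the algebraic hull is $SL_2\times Sp_{2g-2}$, which acts irreducibly on this product. Moreover $\Lambda-1$ is the second Kontsevich--Zorich exponent, which is positive \cite{Fo,Fil}.
\item[(c)] For a bundle that is irreducible in this sense, every lift of $\mu$ to its projectivization that is invariant under all $g_t$ and $u_s$ is carried by the top Lyapunov subspace \cite{BEW}.
\end{itemize}

\begin{lem}\label{lem:blow}
Let $X$ have area one and dense orbit, and let $\xi\in V\setminus V_0$ be a vector at $X$. There are $t_j\to\infty$ and $s_j\in[0,1]$ such that $G_j=g_{t_j}u_{s_j}$ satisfies
$$e^{-t_j}\|G_j\xi\|\to\infty,\qquad G_jX\to Y,\qquad G_j\xi/\|G_j\xi\|\to(\zeta,0),$$
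where $Y$ and $\zeta$ satisfy the hypotheses of Lemma \ref{lem:line}.
\end{lem}

\begin{proof}
Average the point masses at $g_tu_s(X,[\xi])$ over $s\in[0,1]$ and $t\in[0,L]$. By (a), every limit as $L\to\infty$ is a probability measure on $\mathbb P(V)$ that projects to $\mu$. It is invariant under $g_t$ and $u_s$. The same holds on $\mathbb P(V/V_0)$, where we use the quotient norm. The function $\log(\|g_1v\|/\|v\|)$ is bounded and continuous, so (b) and (c) give
\begin{equation}\label{eq:growth}
\int_0^1\frac1L\log\|g_Lu_s\xi\|_{V/V_0}\,ds\longrightarrow\Lambda .
\end{equation}
Apply (a) to the logarithm of the operator norm of $g_N$, and let $N\to\infty$. By submultiplicativity, the integrand in \eqref{eq:growth} has $\limsup$ at most $\Lambda$ for almost every $s$. It is bounded, so it converges to $\Lambda$ in measure. Hence the pairs $(t,s)$ with $\|g_tu_s\xi\|\ge e^{(1+\Lambda)t/2}$ have density one.

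Let $\hat\mu$ be a limit measure on $\mathbb P(V)$. The norm on $V$ dominates the quotient norm, so the average growth rate for $\hat\mu$ is at least $\Lambda>1$. The exponents on $V_0$ are $\pm1$. Therefore $\hat\mu$ is not carried by $\mathbb P(V_0)$. Choose a point of its support outside $\mathbb P(V_0)$, lying over a surface $Y$ as in Lemma \ref{lem:typical}. Each neighborhood of this point is visited by a set of $(t,s)$ of positive upper density. So we can approach the point along pairs $(t_j,s_j)$ from the set of density one above. By \eqref{eq:mono} the second component of $G_j\xi$ stays bounded. Hence, along a subsequence, the unit vectors converge to a vector of the form $(\zeta,0)\in V\setminus V_0$.
\end{proof}

\section{Bounds for Hausdorff dimension}\label{sec:bounds}

The upper bound in all three theorems is Masur's, so we only prove lower bounds. The set of pairs $(X,\theta)$ with $\theta\in\NE(X)$ is Borel. By Frostman's lemma, each set $\{X:\Hdim\NE(X)>s\}$ is therefore analytic, and the sets of parameters below are measurable.

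\subsection{Proof of Theorem \ref{thm:main}}
Let $\lambda_0$ be a parameter at which the curve is moving and the orbit is dense. By the Lebesgue density theorem, it is enough to show that $\lambda_0$ is not a density point of $\{\lambda:\Hdim\NE(X_\lambda)<1/2\}$.

The dimension is invariant under $GL_2^+(\R)$. After multiplying $X_\lambda$ by a smooth curve of matrices, we may assume that $X_{\lambda_0}$ has area one and that the derivative $\xi$ at $\lambda_0$ lies in $V\setminus V_0$. Take $G_j,Y,\zeta$ from Lemma \ref{lem:blow}, put $r_j=1/\|G_j\xi\|$, and consider the curves
$$X^j_\tau=G_jX_{\lambda_0+r_j\tau}.$$
At $\tau=0$ their positions tend to $Y$ and their derivatives tend to $(\zeta,0)$. By \eqref{eq:lip}, the second derivatives of their periods have norm $O(r_j^2e^{2t_j})$, which tends to zero. So on a fixed neighborhood of $\tau=0$ they converge in $C^1$ to the line of Lemma \ref{lem:line}.

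Fix an initial arc on that line, over an interval $I=[0,r]$ in this neighborhood, with level high enough for Proposition \ref{prop:start}. For large $j$ the curve $X^j$ carries such an arc as well. Hence $\Hdim\NE(X_\lambda)\ge1/2$ on at least half of $[\lambda_0,\lambda_0+r_jr]$. Since $r_j\to0$, this is what we needed. \qed

\subsection{Corollaries}

\subsubsection{Proof of Theorem \ref{thm:family}}
For (1), let $Z$ be the union of the proper affine invariant submanifolds of $\hh$ of rank at least two. There are finitely many \cite{EFW}. A surface outside $Z$ has dense orbit or lies in one of countably many submanifolds of rank one. The period plane is locally constant on each of those. So a parameter at which the curve is moving and lies in a given submanifold of rank one is isolated among the parameters lying in it. There are only countably many such parameters, and Theorem \ref{thm:main} applies to almost all the others.

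For (2), let $\M$ be the smallest affine invariant submanifold containing the family. Each of the countably many proper affine invariant submanifolds of $\M$ meets the family in a proper analytic subset. So almost every member has dense orbit in $\M$. By analyticity, in each chart of the parameter space there is a coordinate direction in which the family is moving almost everywhere. Apply Theorem \ref{thm:main} to the lines in that direction, and use Fubini's theorem. \qed

\subsubsection{Proof of Theorem \ref{thm:poly}}
In both cases some angle exceeds $\pi/2$, so the unfolding has a cone point and its genus is at least two. In case (1), almost every unfolding has dense orbit in a component of a stratum \cite[Theorem 1.3]{MiWr}. In case (2), almost every unfolding has dense orbit in a hyperelliptic locus \cite{Ap}; for right-angled polygons this is in \cite{AEZ}. So it suffices to prove the last assertion of the theorem. The periods of the unfolding are linear in the side lengths. By Theorem \ref{thm:family}(2), we need only check that the period plane is not locally constant.

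Let $k\ge2$ be the least common denominator of the angles divided by $\pi$, and let $\epsilon=e^{2\pi i/k}$. The unfolding has a rotation $\varrho$ of order $k$ that multiplies its one-form $\omega$ by $\epsilon$. Each vertex is fixed by a non-trivial power of $\varrho$. So for each side $\gamma$, the chain $\sum_j\epsilon^{-j}\varrho^j\gamma$ is a cycle, and its period is $k\int_\gamma\omega$. Thus the absolute class of $\omega$ determines the polygon.

Suppose that the period plane is constant near the polygon with form $\omega_0$. Then $[\omega]$ is a complex combination of $[\omega_0]$ and $[\bar\omega_0]$. If $k\ge3$, these two classes have different eigenvalues under $\varrho$. So $[\omega]$ is a multiple of $[\omega_0]$, and all nearby polygons are similar. This is impossible, since $n-2\ge2$. If $k=2$, the cycles above are real, so all nearby polygons are linear images of one right-angled polygon. These form a family of dimension two. But the genus is at least two, so $n\ge6$, and this is again impossible. \qed

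\end{document}
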